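\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\SM}{{\mathtt s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aloc}{\mathcal{A}_{\rm loc}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Uniqueness of KMS States for Kitaev Models]{A Short Proof of the Uniqueness of KMS States for Kitaev Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

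\begin{abstract}
We first show that every local observable of a Kitaev model on the plane lies in a full matrix algebra that is coupled to the rest of the system by only two terms of the Hamiltonian. This algebra comes from one explicit change of variables. The classical argument for one-dimensional systems then proves, in a few lines, that the KMS state is unique for every $\beta\in[0,\infty)$. For abelian groups, a dimension count identifies this state and its limit as $\beta\to\infty$, and we recover the theorem of Polo Ojito and Prodan in full. Furthermore, the proof of uniqueness applies unchanged to non-abelian groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kitaev's \emph{quantum double model} \cite{Kit} attaches to each finite group $G$ a two-dimensional spin system. Its Hamiltonian is a sum of commuting projections, one for every vertex and one for every face. On the plane it has a single frustration-free ground state \cite{AFH,FN}, and for abelian $G$ all of its ground states were determined in \cite{CNN}.

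\medskip

The KMS states were studied for $G=\Z_2$ by Alicki, Fannes and Horodecki \cite{AFH}. They restrict a KMS state to the commutative algebra $\Cc$ generated by the vertex and face operators, and compare it with a system of free Ising spins. Polo Ojito and Prodan \cite[Theorem~4.8]{PP} proved that, for every finite abelian $G$ and every $\beta\in[0,\infty)$, the only KMS state is the one induced by an explicit product measure on the spectrum of $\Cc$. They deduce from local topological order that $\Cc$ is a $C^\ast$-diagonal, compute its Weyl groupoid, pass to KMS measures by Renault's theorem, and determine these measures with a Perron--Frobenius argument. For the color code, Cao, Jia and Tan \cite[Section~5]{CJT} carry out the strategy of \cite{AFH} without groupoids: they use string operators to derive relations among the expectations of products of stabilizers, and then solve these relations. There are also quantitative results in finite volume, including a spectral gap for the Davies generator for all finite $G$ \cite{LPP1}, decay of correlations \cite{LPP2}, and a Dobrushin--Shlosman condition for abelian $G$ \cite{Ste}.

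\medskip

The arguments of \cite{AFH,PP,CJT} all have two stages. The first reduces the problem to $\Cc$. The second solves a classical problem, which is complicated by the fact that local operators cannot create a single excitation. Our proof of uniqueness needs neither stage, and it uses no string operators. It rests on the observation that the model has \emph{bounded surface energy}, like a spin chain. Although the number of terms crossing the boundary of a box grows with the box, a change of variables along the boundary moves all but two of them to one side or the other (Proposition~\ref{prop:box}). Two terms can alter a Gibbs weight by a factor of at most $e^{2\beta}$ (Lemma~\ref{lem:lower}), and this bound forces uniqueness (Theorem~\ref{thm:main}). For abelian $G$, the formula for the state and the $C^\ast$-diagonal property follow by counting the vertices, edges and faces of the box.

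\medskip

Both ingredients have a history. Uniqueness under bounded surface energy is due to Sakai \cite{Sak} for commuting Hamiltonians, and was extended by Araki \cite{Ara} and Kishimoto \cite{Kis}. We prove the case we need, using the Gibbs condition of Araki and Ion \cite{AI} and the subtraction argument familiar from Doeblin's theorem on Markov chains. The change of variables is gauge fixing along a path. Unitaries of this type were used to disentangle Kitaev models on closed surfaces \cite{AV,Agu} and to map the toric code on a torus to two Ising chains \cite{PV}. Gauge fixing in a rectangle was used for ground states in \cite{Cui}. Our contribution is to notice that such a unitary places the model on the infinite plane within the scope of Sakai's criterion.

\medskip

The change of variables does not require $G$ to be abelian. We therefore also obtain uniqueness for the non-abelian models, which \cite{PP} leaves for future work. We are not aware of an earlier proof in that case.

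\section{Matrix Algebras Adapted to Kitaev Models}

We begin by fixing the notation for the model and its dynamics. We then construct the matrix algebra of a box, which is all that the proof of uniqueness requires. The final subsection treats abelian groups, and supplies the conditional expectation that appears in the formula for the KMS state.

\subsection{Kitaev models}

Let $G$ be a finite group of order $n$. Write $V$, $E$ and $\tilde V$ for the sets of vertices, edges and faces of the square lattice $\Z^2$, and put $W=V\sqcup\tilde V$. Each edge is given an orientation and a copy of $\ell^2(G)$. For finite $\Lambda\subset E$, let $\A_\Lambda$ be the algebra of all operators on $\bigotimes_{e\in\Lambda}\ell^2(G)$. The union of these matrix algebras is $\Aloc$, and its norm closure is the quasilocal algebra $\A$. We denote the tracial state of $\A$ by $\tau$.

The standard basis vectors are labelled by configurations $x=(x_e)$ with $x_e\in G$. If $\bar e$ is the edge $e$ reversed, we set $x_{\bar e}=x_e^{-1}$, so that we may orient edges as convenient. The vertex operator $A_v^g$ replaces $x_e$ by $gx_e$ on the four edges at $v$, oriented away from $v$. The \emph{holonomy} of a face is the ordered product of the $x_e$ counterclockwise around it. Its conjugacy class does not depend on the starting point. By the \emph{operators at} $w\in W$ we mean the $A_w^g$ if $w$ is a vertex, and the multiplications by class functions of the holonomy if $w$ is a face.

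Let $P_v=\frac1n\sum_{g\in G}A_v^g$, and let $P_{\tilde v}$ be the projection onto the configurations with trivial holonomy around $\tilde v$. The projections $P_w$, $w\in W$, commute, because left and right multiplications commute and because $A_v^g$ changes holonomies only by conjugation. The local Hamiltonians are
\[
H_K\;=\;\sum_{w\in K}(\one-P_w),\qquad K\subset W\text{ finite},
\]
and the dynamics is $\alpha_t(Y)=\lim_{K\uparrow W}e^{\ii tH_K}Ye^{-\ii tH_K}$. Since the terms commute, those that commute with $Y$ cancel. Thus every $Y\in\Aloc$ is entire analytic, and
\begin{equation}\label{eq:dynamics}
\alpha_z(Y)\;=\;e^{\ii zH_K}\,Y\,e^{-\ii zH_K}\qquad\text{whenever }[P_w,Y]=0\text{ for all }w\notin K.
\end{equation}

\subsection{The matrix algebra of a box}

Let $\Lambda_L$ be the set of edges contained in the box $Q_L=[-L,L]^2$. For an integer $L\geq1$, list the boundary vertices of $Q_L$ in cyclic order as $v_0,\dots,v_m$, and let $e_i$ be the edge from $v_{i-1}$ to $v_i$, for $1\le i\le m$. One boundary edge remains, joining $v_m$ to $v_0$. Let $\tilde v_0$ be the face outside the box that borders it (Figure~\ref{fig:box}). Finally, put
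\[
I_L\;:=\;\{\text{vertices and faces contained in }Q_L\}\setminus\{v_0\}.
\]
The sets $I_L$ increase to $W$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (-2,-2) rectangle (2,2);
\fill[blue!20] (0,-3) rectangle (1,-2);
\draw[gray!60] (-3.3,-3.3) grid (3.3,3.3);
\foreach \t in {-2,...,2}{
  \draw[->,red,thick] (\t,2)--(\t,3);
  \draw[->,red,thick] (\t,-2)--(\t,-3);
  \draw[->,red,thick] (2,\t)--(3,\t);
  \draw[->,red,thick] (-2,\t)--(-3,\t);
}
\draw[->,line width=1.6pt] (1,-2)--(2,-2)--(2,2)--(-2,2)--(-2,-2)--(0,-2);
\fill[blue] (1,-2) circle (3.5pt);
\node at (1.35,-1.62) {$v_0$};
\node at (-0.42,-1.55) {$v_m$};
\node at (0.5,-2.5) {$\tilde v_0$};
\end{tikzpicture}
\caption{The box $Q_2$, with the path $e_1,\dots,e_m$ in black and the legs in red. After the change of variables, only $v_0$ and $\tilde v_0$ couple the box to its exterior.}
\label{fig:box}
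\end{figure}

\begin{proposition}\label{prop:box}
There is a unitary $U\in\Aloc$ such that the full matrix algebra $\Mm_L:=U^*\A_{\Lambda_L}U$
\begin{enumerate}[{\rm i)}]
\item contains $\A_{\Lambda_{L-1}}$;
\item contains the operators at every $w\in I_L$;
\item commutes with the operators at every $w\notin I_L\cup\{v_0,\tilde v_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an edge a \emph{leg} if exactly one of its endpoints lies in $Q_L$, and orient the legs outwards. Put $g_0=1_G$ and $g_i=x_{e_1}\cdots x_{e_i}$, and define new variables
\[
y_e\;=\;
\begin{cases}
g_i\,x_e&\text{if $e$ is a leg at $v_i$},\\
x_e&\text{if $e$ is not a leg}.
\end{cases}
\]
The $g_i$ do not depend on the legs, so $U|x\rangle=|y\rangle$ is a local unitary. It involves only the legs and the $e_i$, which gives i). For ii) and iii), we show that in the variables $y$ the operators in question involve only edges inside $\Lambda_L$, respectively only edges outside $\Lambda_L$.

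ii) The operators at the faces and at the interior vertices of $Q_L$ commute with $U$, and they involve only $\Lambda_L$. For $i\geq1$, the operator $A^g_{v_i}$ replaces $g_i$ by $g_ig^{-1}$ and fixes every other $g_j$. On a leg $d$ at $v_i$ it replaces $x_d$ by $gx_d$, so it fixes $y_d=g_ix_d$. Hence, in the variables $y$, it only multiplies the labels of those edges at $v_i$ that lie in $\Lambda_L$.

iii) If $v\notin Q_L$, then $A_v^g$ fixes all the $g_i$ and acts on legs only by right multiplication. So it commutes with $U$, and it involves no edge of $\Lambda_L$. Now let $\tilde v\neq\tilde v_0$ be a face not contained in $Q_L$. If it is disjoint from $Q_L$, there is nothing to prove. Otherwise it meets $Q_L$ in a corner or in one edge $e_i$. Its boundary, traversed in a suitable direction, then enters the box along a leg $d$ and leaves along a leg $d'$. The product of the labels on this stretch is, in the two cases,
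\[
x_d^{-1}x_{d'}\;=\;y_d^{-1}y_{d'}\qquad\text{or}\qquad
x_d^{-1}x_{e_i}x_{d'}\;=\;x_d^{-1}g_{i-1}^{-1}\,g_i\,x_{d'}\;=\;y_d^{-1}y_{d'}.
\]
Thus the conjugacy class of the holonomy depends only on the $y_e$ with $e\notin\Lambda_L$.
\end{proof}

\subsection{The diagonal of an abelian model}\label{sec:abelian}

In this subsection $G$ is abelian, with dual group $\widetilde G$. The face operator $B^\chi_{\tilde v}$ multiplies a basis vector by the value of $\chi\in\widetilde G$ on the holonomy of $\tilde v$. Let $\Cc$ be the commutative $C^\ast$-algebra generated by all the $A_v^g$ and $B_{\tilde v}^\chi$, and let $\Omega=\widetilde G^{V}\times G^{\tilde V}$. For $\omega\in\Omega$ we have the spectral projections
\[
P_v^\omega=\frac1n\sum_{g\in G}\overline{\omega(v)(g)}\,A_v^g,\qquad
P_{\tilde v}^\omega=\frac1n\sum_{\chi\in\widetilde G}\overline{\chi(\omega(\tilde v))}\,B_{\tilde v}^\chi,\qquad
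P_L^\omega=\prod_{w\in I_L}P_w^\omega .
\]
The neutral configuration $\omega_0$ gives $P_w^{\omega_0}=P_w$. The projection $P_L^\omega$ depends only on the restriction of $\omega$ to $I_L$. As $\omega$ runs over the finite set $\Omega_L$ of such restrictions, the $P_L^\omega$ are mutually orthogonal and sum to $\one$.

\begin{lemma}\label{lem:rank}
Each $P_L^\omega$ is a rank-one projection of the matrix algebra $\Mm_L$.
\end{lemma}

\begin{proof}
It lies in $\Mm_L$ by Proposition~\ref{prop:box}. A finite product $\prod_vA_v^{g(v)}\prod_{\tilde v}B_{\tilde v}^{\chi(\tilde v)}$ is a tensor product of single-edge operators $|h\rangle\mapsto\chi(h)|gh\rangle$, and such an operator is traceless unless $g$ and $\chi$ are both trivial. If some $g(v)$ is non-trivial, the edge to the right of a rightmost such $v$ carries a traceless factor. If some $\chi(\tilde v)$ is non-trivial, so does the right edge of a rightmost such $\tilde v$. Expanding $P_L^\omega$ therefore gives $\tau(P_L^\omega)=n^{-|I_L|}$. This is the normalized trace of a rank-one projection in $\Mm_L$, since
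\[
|I_L|\;=\;(2L+1)^2+(2L)^2-1\;=\;4L(2L+1)\;=\;|\Lambda_L|.\qedhere
\]
\end{proof}

The span of the $P_L^\omega$ is thus a copy of $C(\Omega_L)$, and it is the algebra of diagonal matrices in $\Mm_L$ for a suitable basis. These spans increase with $L$, and their union is dense in $\Cc$. This identifies $\Cc$ with $C(\Omega)$.

\begin{proposition}\label{prop:expectation}
There is a unique conditional expectation $\EE\colon\A\to\Cc$. It sends each $X\in\Mm_L$ to its diagonal part $\EE_L(X):=\sum_{\omega\in\Omega_L}P_L^\omega XP_L^\omega$.
\end{proposition}

\begin{proof}
The formula for $\EE_L$ defines a positive, unital $\Cc$-bimodule map on $\A$. If $X\in\Mm_L$, then $P_L^\omega XP_L^\omega$ is a multiple of $P_L^\omega$. Hence $\EE_L(X)\in\Cc$, and $\EE_{L'}(X)=\EE_L(X)$ for $L'\geq L$ because $P_{L'}^\omega\le P_L^\omega$. By density, the contractions $\EE_L$ converge pointwise to a conditional expectation $\EE$ onto $\Cc$. Any conditional expectation $\EE'$ onto $\Cc$ satisfies, for $X\in\Mm_L$,
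\[
\EE'(X)\;=\;\sum_{\omega\in\Omega_L}P_L^\omega\,\EE'(X)\,P_L^\omega\;=\;\EE'(\EE_L(X))\;=\;\EE_L(X).\qedhere
\]
\end{proof}

\section{The KMS States of Kitaev Models}

In this section $G$ is again any finite group. We recall the KMS condition, compare an arbitrary KMS state with the Gibbs state of a box, and deduce the main theorem.

\subsection{KMS states and Gibbs states}

Fix $\beta\in[0,\infty)$. A state $\SM$ on $\A$ is a \emph{$\beta$-KMS state} if
\begin{equation}\label{eq:KMS}
\SM\big(X\alpha_{\ii\beta}(Y)\big)\;=\;\SM(YX),\qquad X,Y\in\Aloc.
\end{equation}
As $\Aloc$ is a dense invariant $\ast$-subalgebra of entire elements, this is the standard definition, equivalent to the one by analytic functions on a strip \cite[Definition~5.3.1 and Proposition~5.3.7]{BR}.

Write $H_L:=H_{I_L}$, and consider the Gibbs states
\[
\SM_{\beta,L}(X)\;:=\;\frac{\tau(Xe^{-\beta H_L})}{\tau(e^{-\beta H_L})},\qquad X\in\A.
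\]
For given $X,Y\in\Aloc$, they satisfy \eqref{eq:KMS} as soon as $L$ is large, by \eqref{eq:dynamics} and the cyclicity of $\tau$. Hence every weak$^\ast$ limit point of $(\SM_{\beta,L})_L$ is a $\beta$-KMS state. Limit points exist by compactness.

\begin{lemma}\label{lem:lower}
If $\SM$ is a $\beta$-KMS state and $X\in\A_{\Lambda_{L-1}}$ is positive, then
\[
\SM(X)\;\geq\;e^{-2\beta}\,\SM_{\beta,L}(X).
\]
\end{lemma}

\begin{proof}
Let $R=(\one-P_{v_0})+(\one-P_{\tilde v_0})$ and $H=H_L+R$. By Proposition~\ref{prop:box}\,iii) and \eqref{eq:dynamics}, we have $\alpha_{\ii\beta}(Y)=e^{-\beta H}Ye^{\beta H}$ for $Y\in\Mm_L$. So, for $Y,Z\in\Mm_L$,
\[
\SM(ZYe^{\beta H})\;=\;\SM\big(Ze^{\beta H}\alpha_{\ii\beta}(Y)\big)\;=\;\SM(YZe^{\beta H}).
\]
A tracial functional on a full matrix algebra is a multiple of the trace, so $\SM(Ze^{\beta H})=c\,\tau(Z)$ on $\Mm_L$ for some constant $c$. By Proposition~\ref{prop:box}\,i) and ii), we may take $Z=Xe^{-\beta H_L}$, and also $Z=e^{-\beta H_L}$ to determine $c$. This gives
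\[
\SM(Xe^{\beta R})\;=\;\SM(e^{\beta R})\,\SM_{\beta,L}(X).
\]
Now $\one\le e^{\beta R}\le e^{2\beta}\one$, and $R$ commutes with $X$ because it involves no edge of $\Lambda_{L-1}$. Hence the left side is at most $e^{2\beta}\SM(X)$, and the right side is at least $\SM_{\beta,L}(X)$.
\end{proof}

\subsection{The unique KMS state}

For abelian $G$, let $\mu_\beta$ be the product measure on $\Omega$ considered in \cite{PP}. Under it, each coordinate takes
\[
\text{the neutral value with probability }\frac{e^\beta}{e^\beta+n-1},
\]
and each of the other $n-1$ values with probability $(e^\beta+n-1)^{-1}$.

\begin{theorem}\label{thm:main}
For every finite group $G$ and every $\beta\in[0,\infty)$, the Kitaev model has exactly one $\beta$-KMS state $\SM_\beta$. If $G$ is abelian, it is the state induced by $\mu_\beta$:
\begin{equation}\label{eq:formula}
\SM_\beta(X)\;=\;\int_\Omega\EE(X)(\omega)\,{\rm d}\mu_\beta(\omega),\qquad X\in\A.
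\end{equation}
\end{theorem}

\begin{proof}
Let $\SM_\beta$ be a limit point of $(\SM_{\beta,L})_L$, and fix $0<\varepsilon<e^{-2\beta}$. Let $\SM$ be any $\beta$-KMS state. By Lemma~\ref{lem:lower}, the functional $\SM-\varepsilon\SM_\beta$ is positive on $\Aloc$, and hence on $\A$. Since \eqref{eq:KMS} is linear in the state,
\[
\SM'\;:=\;\frac{\SM-\varepsilon\SM_\beta}{1-\varepsilon}
\]
is again a $\beta$-KMS state, and $\SM-\SM_\beta=(1-\varepsilon)(\SM'-\SM_\beta)$. Therefore the supremum $\delta\le2$ of $\|\SM-\SM_\beta\|$ over all $\beta$-KMS states satisfies $\delta\le(1-\varepsilon)\delta$. So $\delta=0$, which proves uniqueness.

Now let $G$ be abelian and $X\in\Mm_L$. In the basis given by Lemma~\ref{lem:rank}, the diagonal entries of $X$ are the numbers $\EE(X)(\omega)$. The matrix $H_L$ is diagonal, with entries $H_L(\omega)=\#\{w\in I_L:\omega(w)\neq\omega_0(w)\}$. The weights $e^{-\beta H_L(\omega)}$ factorize over $I_L$, and so
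\[
\SM_{\beta,L}(X)\;=\;\frac{\sum_{\omega\in\Omega_L}e^{-\beta H_L(\omega)}\,\EE(X)(\omega)}{\sum_{\omega\in\Omega_L}e^{-\beta H_L(\omega)}}\;=\;\int_\Omega\EE(X)\,{\rm d}\mu_\beta .
\]
Every local $X$ lies in $\Mm_L$ for all large $L$. This proves \eqref{eq:formula} on $\Aloc$, and by continuity on $\A$.
\end{proof}

\begin{remark}
The generalized Hamiltonians of \cite{PP} replace each $P_w$ by $P_w^\omega$, for a fixed $\omega\in\Omega$. Proposition~\ref{prop:box} covers all the operators at $w$, so the same proof applies to them, with $\mu_\beta$ translated by $\omega$. \hfill$\blacktriangleleft$
\end{remark}

We close by recovering two further results of \cite{PP}, which were not needed above. Recall that a state is \emph{frustration-free} if it takes the value $1$ on every $P_w$. Following \cite{PP}, we call $\Cc$ a \emph{$C^\ast$-diagonal} if its normalizers generate $\A$ and each of its pure states has a unique pure extension to $\A$.

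\begin{corollary}
Let $G$ be abelian. Then $\Cc$ is a $C^\ast$-diagonal of $\A$. Moreover, there is exactly one frustration-free state, and it is the weak$^\ast$ limit of $\SM_\beta$ as $\beta\to\infty$.
\end{corollary}

\begin{proof}
The pure states of $\Cc$ are the evaluations at the points $\omega\in\Omega$. The evaluation at $\omega$ is extended by $\SM_\omega(X):=\EE(X)(\omega)$. Any state $\SM$ with $\SM(P_L^\omega)=1$ for all $L$ satisfies, by the Cauchy--Schwarz inequality,
\[
\SM(X)\;=\;\SM(P_L^\omega XP_L^\omega)\;=\;\EE(X)(\omega),\qquad X\in\Mm_L.
\]
So $\SM_\omega$ is the only extension, and it is therefore pure. The single-edge unitaries $|h\rangle\mapsto\chi(h)|gh\rangle$ generate $\A$. They normalize $\Cc$, because they commute with its generators up to phases. Thus $\Cc$ is a $C^\ast$-diagonal.

The case $\omega=\omega_0$ shows that $\SM_{\omega_0}$ is the only frustration-free state. As $\beta\to\infty$, the measure $\mu_\beta$ converges weakly to the point mass at $\omega_0$, so $\SM_\beta\to\SM_{\omega_0}$ by \eqref{eq:formula}.
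\end{proof}

\section*{Declarations}
This article has no associated data.

\end{document}
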